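\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{rema}{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathsf K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mod}{Mod}

\title{Aspherical $4$-manifolds are universal\\ for the growth of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every infinite order automorphism of a finitely presented group lifts, with the same growth, to a diffeomorphism of a closed aspherical $4$-manifold. We then determine all the growth types of diffeomorphisms of closed aspherical manifolds, in every dimension at least four. They include intermediate growth and non-computable exponential rates.
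\end{abstract}

\section{Introduction}

\paragraph{Growth of automorphisms.}
Consider a group $G$ with a finite generating set $\mathcal S$. We write $\abs g$ for the word length of an element, and $\norm g$ or $\norm c$ for the least length in its conjugacy class $c$. Let $\phi\in\Aut(G)$ have outer class $\Phi$. We study the maps $n\mapsto\norm{\Phi^n(c)}$ and the \emph{growth function}
\[
\gamma_\phi(n)=\max_{s\in\mathcal S}\abs{\phi^n(s)},\qquad n\in\Z,
\]
which dominates all of them. For non-negative functions on a common set, $f_1\prec f_2$ means that $f_1\leq Cf_2+C$ for some constant $C$. The functions are \emph{equivalent}, written $f_1\asymp f_2$, if also $f_2\prec f_1$. The \emph{stretch factor} of $\Phi$ is $\sup_c\limsup_{n\to+\infty}\norm{\Phi^n(c)}^{1/n}$.

The model case is a diffeomorphism of a closed aspherical surface. By Nielsen--Thurston theory, a conjugacy class then grows at most linearly, or exponentially at an algebraic rate \cite{FM}. Similar rigidity holds for free groups \cite{Lev} and, by recent work, in two much larger classes.

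\begin{theo}[Coulon--Hilion--Horbez--Levitt \cite{CHHL}, Fioravanti \cite{Fio1}]
Let $\Phi\in\Out(G)$. If $G$ is toral relatively hyperbolic, then every conjugacy class grows like $n^d\lambda^n$ as $n\to+\infty$, for some $d\in\N$ and $\lambda\geq1$. If $G$ is virtually compact special, then the stretch factor of $\Phi$ is an algebraic integer, and $\Phi$ grows at most polynomially when it equals $1$.
\end{theo}

Coulon \cite{Cou} asked which growth types are possible in general. Using the Rips construction, he obtained automorphisms of intermediate growth of finitely generated groups, with $\ln\norm{\Phi^n(c)}$ prescribed up to a multiplicative constant. Bridson found finitely presented examples whose growth is polynomially bounded but not polynomial \cite[Example~2.8]{Fio2}. Fioravanti asks whether, for finitely presented groups, the stretch factor is an algebraic integer, whether $\norm{\Phi^n(c)}^{1/n}$ converges, and whether intermediate growth is excluded \cite[Question~2.7~(5)--(7)]{Fio2}.

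We return to the setting in which the subject began, namely diffeomorphisms of closed aspherical manifolds. Martelli \cite{Mar} has constructed a pseudo-Anosov homeomorphism in dimension four, and one may wonder how much of the surface picture survives there.

\paragraph{Main results.}
Our first result says that, as far as growth is concerned, closed aspherical $4$-manifolds are as flexible as arbitrary finitely presented groups. Manifolds are smooth and connected. Diffeomorphisms fix a base point, and their growth is that of the induced automorphism of the fundamental group.

\begin{theo}\label{res: universal}
Let $H$ be a finitely presented group and $\alpha\in\Aut(H)$ an automorphism of infinite order. There exist a closed orientable aspherical $4$-manifold $M$, a diffeomorphism of $M$ inducing $\phi\in\Aut(\pi_1M)$, and an epimorphism $p\colon\pi_1M\to H$ with $p\circ\phi=\alpha\circ p$, such that the following holds.
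\begin{enumerate}
\item $\gamma_\phi\asymp\gamma_\alpha$.
\item Every $h\in H$ has a preimage $g$ such that $\abs{\phi^n(g)}\asymp\abs{\alpha^n(h)}$ if $h$ is not $\alpha$-periodic, and $\norm{\phi^n(g)}\asymp\norm{\alpha^n(h)}$ if the conjugacy class of $h$ is not $\alpha$-periodic.
\end{enumerate}
\end{theo}

The group $H$ may have torsion, infinite cohomological dimension or unsolvable word problem. Theorem~\ref{res: universal} leads to a complete list of growth types, stated in terms of the following notion.

\begin{defi}
A map $\omega\colon\Z\to\Z_{>0}$ is \emph{admissible} if
\begin{enumerate}
\item it is \emph{upper semicomputable}, that is, $\{(n,r)\in\Z^2:\omega(n)\leq r\}$ is recursively enumerable;
\item the ratios $\omega(n\pm1)/\omega(n)$ are bounded;
\item for some $\lambda$ and every $r\in\N$, at most $\lambda^r$ integers $n$ satisfy $\omega(n)\leq r$.
\end{enumerate}
It is \emph{submultiplicative} if $\omega(m+n)\leq\omega(m)\omega(n)$ for all $m,n\in\Z$.
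\end{defi}

\begin{theo}\label{res: classification}
Fix $d\geq4$ and let $\phi$ range over the automorphisms induced by diffeomorphisms of closed aspherical $d$-manifolds. Up to equivalence:
\begin{enumerate}
\item the maps $n\mapsto\norm{\Phi^n(c)}$, for non-periodic classes $c$, are exactly the admissible maps;
\item the maps $\gamma_\phi$, for $\phi$ of infinite order, are exactly the submultiplicative admissible maps.
\end{enumerate}
In (2) one can require in addition that $\norm{\Phi^n(c)}\asymp\gamma_\phi(n)$ for some class $c$.
\end{theo}

A real number is \emph{upper semicomputable} if it is the infimum of a recursively enumerable set of rationals. Examples are $e$, $\pi$, and some non-computable numbers.

\begin{coro}\label{res: examples}
Among diffeomorphisms of closed aspherical $4$-manifolds:
\begin{enumerate}
\item for every rational $\beta\in(0,1)$, one can have $\norm{\Phi^n(c)}\asymp\gamma_\phi(n)\asymp\exp(\abs n^\beta)$;
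\item the rates $\lim_{n\to+\infty}\gamma_\phi(n)^{1/n}$ are exactly the upper semicomputable numbers $\lambda\geq1$, and each of these is a stretch factor;
\item the sequence $\norm{\Phi^n(c)}^{1/n}$ need not converge as $n\to+\infty$.
\end{enumerate}
\end{coro}

Thus the three questions above have negative answers even for closed aspherical $4$-manifolds.

\begin{rema}
If $L$ is a computable length function on $\Z$ in the sense of \cite{Cou}, then $2^L$ is admissible and submultiplicative. We obtain a diffeomorphism and a class $c$ for which $\ln\norm{\Phi^n(c)}$, and also the Lipschitz distance $\ln\sup_{c'\neq1}\norm{\Phi^n(c')}/\norm{c'}$, equal $L(n)\ln2$ up to a bounded \emph{additive} error. On the other hand, in \cite{Cou} every non-trivial conjugacy class has exotic growth, whereas our diffeomorphisms fix some classes.
\end{rema}

\paragraph{Strategy.}
Davis' reflection trick \cite{Dav1} turns a compact aspherical manifold into a closed one. A diffeomorphism which is the identity near the boundary can be reflected along with it, as in \cite{KLMM}. Thickening a classifying space does not supply such diffeomorphisms: the boundary of a thickening carries the whole fundamental group, so a map fixing it acts trivially. We proceed in three steps instead.
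\begin{enumerate}
\item We lift $\alpha$ to a diffeomorphism of a surface $S$. It typically grows much faster than $\alpha$.
\item We make $S$ the fibre of a bundle over a closed surface $B$. In the total space, any relation of $H$ can be applied to suitable loops of $S$ by conjugating with an element of $\pi_1B$. This is a surface version of the constructions of Mihailova \cite{Mih} and Miller \cite{Mil}. The excess of growth is now carried by the conjugators.
\item We glue on a second bundle, with fibre $B$, in which the diffeomorphism is undone near the boundary. There we attach handles, using Sapir's embedding theorem \cite{Sap}, so that the length of each conjugator drops to its Kolmogorov complexity. This complexity is dominated by the growth of $\alpha$.
\end{enumerate}
Controlling growth through distorted subgroups is an idea from \cite{Cou} and from Bridson's example, both of which rely on Ol'shanski\u\i's work \cite{Ols}. Theorem~\ref{res: classification} also requires finitely presented groups with prescribed growth, which we build in Section~\ref{sec: applications}.

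\section{Exploiting a fibre product}\label{sec: construction}

\begin{nota}
Paths are concatenated from left to right. For a compact orientable surface $\Sigma$, the group $\Mod(\Sigma)$ consists of the isotopy classes of orientation-preserving diffeomorphisms fixing the boundary pointwise.

We code finite objects (integers, words, tuples) by binary strings. An element of a finitely generated group with solvable word problem is coded by the first word representing it. The \emph{Kolmogorov complexity} $\K(x)$ is the least length of a binary program producing $x$ on a fixed optimal universal machine \cite[\S2.1]{LV}. We use only two properties. First, $\K(x)\prec\operatorname{length}(x)$. Second, if a fixed algorithm outputs $y$ on the input $(x_1,\dots,x_m)$, then $\K(y)\prec\K(x_1)+\dots+\K(x_m)$. The algorithm need not halt on other inputs.
\end{nota}

Throughout this section $H$ is a finitely presented group and $\alpha\in\Aut(H)$. We establish a version of Theorem~\ref{res: universal} for manifolds with boundary.

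\begin{prop}\label{res: chamber}
There exist a compact orientable aspherical $4$-manifold $W$ with non-empty boundary, a diffeomorphism $f$ fixing a base point $o$ and equal to the identity near $\partial W$, and an epimorphism $p\colon\pi_1W\to H$, such that $\phi=f_*$ satisfies $p\circ\phi=\alpha\circ p$ and the following estimates, as functions of $n\in\Z$.
\begin{enumerate}
\item For every $g\in\pi_1W$, we have $\abs{\phi^n(g)}\prec\gamma_\alpha(n)+\K(n)$.
\item Every point of $\partial W$ is the end of a path $\eta$ from $o$ with $\abs{f^n(\eta)\eta^{-1}}\prec\K(n)$.
\item Every $h\in H$ has a preimage $g$ with
\[
\abs{\phi^n(g)}\prec\abs{\alpha^n(h)}+\K(n)\qquad\text{and}\qquad\norm{\phi^n(g)}\prec\norm{\alpha^n(h)}+\K(n).
\]
\end{enumerate}
\end{prop}

\paragraph{Two preliminary lemmas.}
A presentation is \emph{aspherical} if its presentation complex is. Sapir proved that every finitely generated group with a recursive aspherical presentation embeds in a group with a finite aspherical presentation \cite[Theorem~1.1 and \S2.2]{Sap}.

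\begin{lemm}\label{res: cheap}
Every finitely generated free group $F$ embeds in a group $\Lambda$ with a finite aspherical presentation, in such a way that $\abs a_\Lambda\prec\K(a)$ for $a\in F$.
\end{lemm}

\begin{proof}
For a binary string $\pi$, let $z_\pi$ be the word in two letters $z_0,z_1$ spelled by $\pi$, and put $y_\pi=z_\pi yz_\pi^{-1}$. These elements freely generate a subgroup of the free group $F(y,z_0,z_1)$. Let $\Pi$ be the set of programs $\pi$ which output an element $a_\pi\in F$. The elements $y_\pi a_\pi$, for $\pi\in\Pi$, freely generate a subgroup of $F*F(y,z_0,z_1)$, as one sees by killing $F$. Hence
\[
\Lambda_0=\langle F,y,z_0,z_1,\tau\mid\tau y_\pi\tau^{-1}=y_\pi a_\pi,\ \pi\in\Pi\rangle
\]
is an HNN extension of a free group, and this presentation is aspherical. In $\Lambda_0$ the length of $a_\pi$ is at most $4\operatorname{length}(\pi)+4$.

The set of relators is recursively enumerable. To make it decidable, add a generator $q$ and the relator $q$, and multiply the relator of $\pi$ by $q^m$, where $m$ is the running time of $\pi$. This does not change the homotopy type of the presentation complex. Sapir's theorem embeds $\Lambda_0$ in the required group $\Lambda$, and the embedding is Lipschitz.
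\end{proof}

The second lemma combines two classical facts.

\begin{lemm}\label{res: lift}
Let $\beta$ be an automorphism of a finitely generated group $Q$. There exist a closed orientable surface $B$ of genus at least two, an orientation-preserving diffeomorphism $\theta$ of $B$ which is the identity on a disc around the base point, and a homomorphism $\rho\colon\pi_1B\to Q$, such that $\rho\circ\theta_*=\beta\circ\rho$ and $\rho(F)=Q$ for some finitely generated free subgroup $F<\pi_1B$.
\end{lemm}

\begin{proof}
Let $\mathbf q$ be a generating $k$-tuple of $Q$, with $k\geq1$. The $2k$-tuples
\[
(\mathbf q,\mathbf 1),\quad(\mathbf q,\beta\mathbf q),\quad(\mathbf 1,\beta\mathbf q),\quad(\beta\mathbf q,\mathbf 1)
\]
are Nielsen equivalent, because $\mathbf q$ and $\beta\mathbf q$ both generate $Q$. So $\beta$ lifts to an automorphism of the free group $F_{2k}$, through the epimorphism $F_{2k}\to Q$ given by $(\mathbf q,\mathbf 1)$.

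View $F_{2k}$ as the fundamental group of a handlebody with boundary $B$, based in a disc of $B$. Nielsen moves are realized by sliding, swapping and flipping handles away from this disc \cite{Gri}. This gives $\theta$. We let $\rho$ be the composition $\pi_1B\to F_{2k}\to Q$, and $F$ the image of a section of the first arrow.
\end{proof}

From now on we use the same letter for a surface diffeomorphism, its mapping class and its action on the fundamental group.

\paragraph{The fibre.}
Apply Lemma~\ref{res: lift} to $(H,\alpha)$ and remove a small open disc. We get a surface $\Sigma$ with one boundary component, a base point $*\in\partial\Sigma$, a diffeomorphism $\psi_0$ equal to the identity on a collar of $\partial\Sigma$, and an epimorphism $p_0\colon\pi_1\Sigma\to H$ with $p_0\circ\psi_0=\alpha\circ p_0$.

Inside the collar, choose a disc $D$ disjoint from $\partial\Sigma$ and an embedded arc $\delta$ from $*$ to $\partial D$. Put $\Sigma^\circ=\Sigma\setminus\operatorname{int}D$. We also write $p_0$ for the induced map $\pi_1\Sigma^\circ\to H$. The \emph{disc-pushing group} is
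\[
U=\ker\big(\Mod(\Sigma^\circ)\to\Mod(\Sigma)\big).
\]
It is isomorphic to the fundamental group of the unit tangent bundle of $\Sigma$ \cite[\S4.2.5]{FM}, hence to $\pi_1\Sigma\times\Z$. In particular it is finitely generated and has solvable word problem. For $u\in U$, let
\[
\kappa(u)=\delta\cdot u(\delta)^{-1}\in\pi_1\Sigma^\circ.
\]
The definition, and the fact that $\psi_0$ fixes $\delta$, give
\begin{equation}\label{eqn: cocycle}
\kappa(uv)=\kappa(u)\cdot u(\kappa(v))\qquad\text{and}\qquad\kappa(\psi_0u\psi_0^{-1})=\psi_0(\kappa(u)).
\end{equation}

\begin{lemm}\label{res: generation}
The set $\kappa(U)$ generates $\pi_1\Sigma^\circ$.
\end{lemm}

\begin{proof}
Let $\mu$ be the loop which follows $\delta$, goes around $\partial D$ and returns. The group $\pi_1\Sigma^\circ$ is generated by $\mu$ and by simple loops $a$ meeting $D\cup\delta$ only at $*$, with both ends on the same side of $\delta$. The Dehn twist about $\partial D$ belongs to $U$ and is sent by $\kappa$ to $\mu^{\pm1}$.

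Orient $a$ so that its final end is the one next to $\delta$. Then $a\delta$ is homotopic in $\Sigma^\circ$ to an embedded arc $\delta'$. Sliding $D$ back along $\delta$ and then out along $\delta'$ yields $u\in U$ with $u(\delta)=\delta'$. Thus $\kappa(u)=a^{-1}$.
\end{proof}

The group $U$ acts trivially on $\pi_1\Sigma$. By \eqref{eqn: cocycle} and Lemma~\ref{res: generation}, the map $\chi=p_0\circ\kappa$ is therefore an epimorphism $U\to H$, and $\chi(\psi_0u\psi_0^{-1})=\alpha(\chi(u))$. Consider the fibre product
\[
Q=\{(u_1,u_2)\in U\times U:\chi(u_1)=\chi(u_2)\}.
\]
Since $H$ is finitely presented, $\ker\chi$ is the normal closure of a finite set $R$. So $Q$ is finitely generated, by the diagonal and $\{1\}\times R$. It is normalized by $\psi=(\psi_0,\psi_0)$.

Let $I\subset\partial\Sigma$ be an arc with an endpoint at $*$, and let $S$ be the double of $\Sigma^\circ$ along $I\cup\partial D$. This is an orientable surface with one boundary component, which contains $*$. Indices $1$ and $2$ will refer to its two halves. The group $N=\pi_1(S,*)$ is generated by $\kappa_1(U)$, $\kappa_2(U)$ and the loop $x=\delta_1\delta_2^{-1}$. There is a natural homomorphism $\Mod(\Sigma^\circ)^2\to\Mod(S)$. Under it, $\psi$ fixes $x$, and $(u_1,u_2)\in U\times U$ acts by
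\begin{equation}\label{eqn: miller}
x\mapsto\kappa_1(u_1)^{-1}\,x\,\kappa_2(u_2).
\end{equation}

Let $p\colon N\to H$ be the folding map $N\to\pi_1\Sigma^\circ$ followed by $p_0$. It is onto, it kills $x$ and $\partial S$, and $p\circ\psi=\alpha\circ p$. By \eqref{eqn: miller}, it is invariant under $Q$.

\paragraph{The first bundle.}
Apply Lemma~\ref{res: lift} again, this time to $Q$ and the conjugation by $\psi$. We get $B$, $\theta$, $F$ and $\rho=(\rho_1,\rho_2)\colon\pi_1B\to Q$, with
\[
\rho(\theta(b))=\psi\rho(b)\psi^{-1}\qquad\text{and}\qquad\rho(F)=Q.
\]
The components of the group of diffeomorphisms of $S$ fixing $\partial S$ pointwise are contractible \cite{ES}. Consequently $S$-bundles over $B$, with a trivialized boundary and a parametrized fibre over the base point, are classified by their monodromy $\pi_1B\to\Mod(S)$.

Let $E$ be the bundle with monodromy $\rho$. It is aspherical and $\partial E=B\times\partial S$. Pulling $E$ back by $\theta$ has the same effect on the monodromy as reparametrizing the base fibre by $\psi$. Hence there is a diffeomorphism $f_E$ of $E$ covering $\theta$, equal to $\psi$ on the base fibre and to $\theta\times\mathrm{id}$ on a collar of $\partial E$. The section $B\times\{*\}$ gives a splitting
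\[
\pi_1E=N\rtimes\pi_1B,\qquad bgb^{-1}=\rho(b)(g)\quad(b\in\pi_1B,\ g\in N),
\]
and $f_E$ acts by $\psi$ on $N$ and by $\theta$ on $\pi_1B$. As $p$ is $Q$-invariant, it extends to $\pi_1E$ by killing $\pi_1B$. It is then trivial on $\pi_1\partial E$.

\paragraph{The second bundle.}
Let $T$ be the quotient of $B\times\R$ by $(y,r+1)\sim(\theta(y),r)$, with the flow $\sigma_\tau(y,r)=(y,r+\tau)$. The map $\sigma_1$ acts as $\theta$ on each fibre of $T\to\R/\Z$. Choose a smooth function $\vartheta$ on $[0,1]$ which vanishes near $0$ and $1$ and equals $1$ on $[1/4,3/4]$. Define a diffeomorphism of $T\times[0,1]$ by
\[
f_Z(z,\tau)=(\sigma_{\vartheta(\tau)}(z),\tau).
\]
It is the identity near the boundary.

The manifold $T\times[0,1]$ is a $B$-bundle over the annulus $\R/\Z\times[0,1]$. Over a small disc $D_0\subset(0,1)\times(1/4,3/4)$ it is a product $B\times D_0$, on which $f_Z=\theta\times\mathrm{id}$. Let $Z$ be the complement of $B\times\operatorname{int}D_0$. Identifying $\partial D_0$ with $\partial S$, we form
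\[
W_0=E\cup_{B\times\partial S}Z,
\]
based at the base point $o$ of $E$. The maps $f_E$ and $f_Z$ combine to a diffeomorphism $f$, and we put $\phi=f_*$. Both pieces are aspherical, and they are glued along a $\pi_1$-injective aspherical hypersurface. So $W_0$ is aspherical and contains $E$ and $Z$ $\pi_1$-injectively. Its boundary consists of $T_0=T\times\{0\}$ and $T_1=T\times\{1\}$.

The base point of $B$ defines a section of $Z$. This section is a pair of pants $P$ containing $o$. The map $f$ acts on $P$ by one Dehn twist near each circle $P\cap T_i$. Choose embedded arcs $\eta_0,\eta_1$ in $P$, meeting only at $o$, which join $o$ to these two circles, and put
\[
s_i=f(\eta_i)\eta_i^{-1}.
\]
Up to homotopy, $s_i$ follows $\eta_i$, goes once around $P\cap T_i$ and returns. So $s_0,s_1$ freely generate $\pi_1P$, and together with $\pi_1B$ they generate $\pi_1Z$. The subgroup $\eta_i\,\pi_1T_i\,\eta_i^{-1}$ contains $s_i$ and $\pi_1B$.

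\paragraph{Attaching handles.}
We have three finitely generated free subgroups of $\pi_1W_0$: the groups $F$ and $\langle s_0\rangle$, carried by $T_0$, and $\langle s_1\rangle$, carried by $T_1$. For each of them, take the group $\Lambda$ of Lemma~\ref{res: cheap} with its finite aspherical presentation. Along the corresponding boundary component, attach
\begin{itemize}
\item an orientable $1$-handle for each generator of $\Lambda$;
\item a $2$-handle for each relator of $\Lambda$;
\item a $2$-handle for each basis element of the free subgroup, equating it with its image in $\Lambda$.
\end{itemize}
This is possible because finitely many loops in an orientable $3$-manifold can be homotoped to a framed link.

Let $W$ be the resulting manifold. It has the homotopy type of a graph of spaces, in which $W_0$ is joined to three aspherical $2$-complexes along $\pi_1$-injective roses. Hence $W$ is aspherical, and $\pi_1W$ is the corresponding amalgam. We extend $p$ to $\pi_1W$ by killing $\pi_1Z$ and the three groups $\Lambda$. We extend $f$ by the identity on the handles.

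Let $C_i$ be the union of a thin collar of $T_i$ and the handles attached to it, and let $\Gamma_i$ be the image of $\eta_i\,\pi_1C_i\,\eta_i^{-1}$ in $\pi_1W$. The map $f$ is the identity on $C_0\cup C_1$, which contains $\partial W$. So $\phi$ acts on $\Gamma_i$ as the conjugation by $s_i$. In particular it fixes $s_i\in\Gamma_i$, and for every $n\in\Z$,
\begin{equation}\label{eqn: inner}
f^n(\eta_i)\simeq s_i^n\eta_i\qquad\text{and}\qquad\phi^n(g)=s_i^ngs_i^{-n}\quad(g\in\Gamma_i).
\end{equation}
The group $\pi_1W$ is generated by $N$, $\Gamma_0$ and $\Gamma_1$. As $p$ kills the last two, $p\circ\phi=\alpha\circ p$. Finally, by Lemma~\ref{res: cheap}, the word length of $\pi_1W$ satisfies
\begin{equation}\label{eqn: cheap}
\abs b\prec\K(b)\quad(b\in F)\qquad\text{and}\qquad\abs{s_i^n}\prec\K(n)\quad(n\in\Z).
\end{equation}

\paragraph{Length estimates.}
The next lemma is the heart of the construction. Up to a complexity term, the loop $\kappa_i(u)$ is no longer in $\pi_1W$ than its image is in $H$.

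\begin{lemm}\label{res: key}
For $i\in\{1,2\}$ we have $\abs{\kappa_i(u)}\prec\abs{\chi(u)}_H+\K(u)$, as functions of $u\in U$.
\end{lemm}

\begin{proof}
We treat $i=2$; the other case is symmetric, with $x^{-1}$ in place of $x$. Fix a finite symmetric generating set of $U$, and use its image under $\chi$ to measure lengths in $H$.

For each generator $u_0$, choose $b_0\in\pi_1B$ with $\rho(b_0)=(u_0,u_0)$. By \eqref{eqn: cocycle},
\[
\kappa_2(u_0v)=\kappa_2(u_0)\,b_0\,\kappa_2(v)\,b_0^{-1}\qquad(v\in U).
\]
Induction on the length of $v$ gives $\abs{\kappa_2(v)}\prec\abs v_U$.

Given $u\in U$, choose $v\in U$ with $\chi(v)=\chi(u)$ and $\abs v_U=\abs{\chi(u)}_H$. Then $(1,uv^{-1})$ belongs to $Q=\rho(F)$. Let $b$ be its first preimage in a fixed effective enumeration of $F$. The word problem in $U\times U$ is solvable, so $b$ is computable from $u$ and $v$. By \eqref{eqn: cheap},
\[
\abs b\prec\K(b)\prec\K(u)+\abs v_U.
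\]
Equations \eqref{eqn: miller} and \eqref{eqn: cocycle} give
\[
b\,\big(x\kappa_2(v)\big)\,b^{-1}=x\,\kappa_2(uv^{-1})\cdot(uv^{-1})(\kappa_2(v))=x\,\kappa_2(u).
\]
Therefore $\abs{\kappa_2(u)}\leq2\abs x+2\abs b+\abs{\kappa_2(v)}\prec\K(u)+\abs v_U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{res: chamber}]
It suffices to check (1) for generators. The element $x$ is fixed by $\phi$. Elements of $\Gamma_0$ and $\Gamma_1$ are handled by \eqref{eqn: inner} and \eqref{eqn: cheap}. For a fixed $u\in U$, put $u_n=\psi_0^nu\psi_0^{-n}$. Then $\phi^n(\kappa_i(u))=\kappa_i(u_n)$ and $\chi(u_n)=\alpha^n(\chi(u))$. Moreover $u_n$ is computable from $n$. Lemma~\ref{res: key} yields $\abs{\kappa_i(u_n)}\prec\gamma_\alpha(n)+\K(n)$.

For (2), take $\eta_i$ followed by a path in $C_i$, and use \eqref{eqn: inner} and \eqref{eqn: cheap} again.

We turn to (3). By \eqref{eqn: cocycle}, the formula
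\[
j(b)=\kappa_2(\rho_2(b))\,b
\]
defines a homomorphism $j\colon\pi_1B\to\pi_1W$ with $\phi\circ j=j\circ\theta$. The homomorphism $q=p\circ j=\chi\circ\rho_2$ maps $F$ onto $H$. Given $h\in H$, choose $b\in F$ with $q(b)=h$, and let $g=j(b)$.

For $n\in\Z$ and $a\in F$, put $b'=a\theta^n(b)a^{-1}$. Then $j(b')=j(a)\phi^n(g)j(a)^{-1}$. Since $b\in\Gamma_0$, we have $b'=as_0^nbs_0^{-n}a^{-1}$, so $\abs{b'}\prec\K(n)+\K(a)$. Also $\rho_2(b')$ is computable from $n$ and $a$. By Lemma~\ref{res: key},
\begin{equation}\label{eqn: conjugate}
\abs{j(a)\phi^n(g)j(a)^{-1}}\prec\abs{q(a)\alpha^n(h)q(a)^{-1}}_H+\K(n)+\K(a),
\end{equation}
uniformly in $n$ and $a$. The case $a=1$ is the first inequality of (3).

For the second, let $w$ be a shortest word representing a conjugate of $\alpha^n(h)$. Equality in $H$ is recursively enumerable. Hence an algorithm, given $n$ and $w$, finds $a\in F$ with $q(a)\alpha^n(h)q(a)^{-1}=w$. For this element $\K(a)\prec\K(n)+\norm{\alpha^n(h)}$, and \eqref{eqn: conjugate} concludes the proof.
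\end{proof}

\section{Applications}\label{sec: applications}

It remains to close up the manifold $W$, and to find suitable pairs $(H,\alpha)$.

\paragraph{Reflection trick.}
We use Davis' construction in the following form.

\begin{theo}[Davis \cite{Dav1}, {\cite[Chapter~11]{Dav2}}]\label{res: davis}
Let $W$ be a compact orientable aspherical smooth manifold with non-empty boundary. Finitely many copies of $W$ can be glued along pieces of their boundaries to form a closed orientable aspherical smooth manifold $M$. The identity maps of the copies combine to a retraction $M\to W$.
\end{theo}

\paragraph{Prescribing growth.}

\begin{prop}\label{res: seed}
Let $\omega,\Omega\colon\Z\to\Z_{>0}$ be upper semicomputable maps such that $\omega(m+n)\leq\Omega(m)\omega(n)$ for all $m,n\in\Z$. There exist a finitely presented group $H$, an automorphism $\alpha$ and an element $h\in H$ with
\[
\gamma_\alpha(n)\prec\Omega(n)+\K(n)\qquad\text{and}\qquad\omega(n)\prec\abs{\alpha^n(h)}\prec\omega(n)+\K(n).
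\]
\end{prop}

The group will encode an infinite linear system over a ring $\cO$, and $\alpha$ will be the multiplication by a unit $t$. The equations force the upper bounds, while their solutions give the lower bound.

Let $C=\max\{\Omega(1),\Omega(-1)\}$ and $\cO=\Z[t^{\pm1}]/(t-4C+t^{-1})$. As an abelian group, $\cO$ is free on $1$ and $t$. For $w\in\{\omega,\Omega\}$ and $r\in\cO$, put
\[
L_w(r)=\min\Big\{\sum_j\abs{c_j}\,w(j)\ :\ r=\sum_jc_jt^j,\ c_j\in\Z\Big\}.
\]
These functions are symmetric, subadditive and upper semicomputable. They satisfy $L_w(t^n)\leq w(n)$ and $L_\omega(rr')\leq L_\Omega(r)L_\omega(r')$.

\begin{lemm}\label{res: ring}
For every $n\in\Z$, we have $L_\omega(t^n)=\omega(n)$.
\end{lemm}

\begin{proof}
Otherwise $1=\sum_jc_jt^j$ in $\cO$, with $\sum_j\abs{c_j}\omega(n+j)<\omega(n)$. Since $\omega(n)\leq C^{\abs j}\omega(n+j)$, we get $c_0=0$ and $\abs{c_j}\leq C^{\abs j}$. In the ring of Laurent polynomials, write
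\[
\sum_jc_jt^j-1=(t-4C+t^{-1})\sum_jq_jt^j.
\]
Let $m=\max_j\abs{q_j}C^{-\abs j}$. Comparing coefficients at an index realizing the maximum gives $4Cm\leq2Cm+1$. Hence $m\leq1/(2C)$, so the integers $q_{-1},q_0,q_1$ vanish. This is impossible, because the constant coefficient on the left is $-1$.
\end{proof}

Let $\cA$ be the $\cO$-module of locally constant maps $\{0,1\}^\N\to\cO$. It contains $\cO$ as the constants. Using the uniform product measure, put
\[
\norm a_w=\int L_w(a)\qquad(a\in\cA).
\]
If $x\in\cA$ depends only on the first $d$ coordinates, with $d$ minimal, let $a\otimes x$ be the product of $x$ with the map $a$ shifted by $d$ coordinates. This is additive in $a$, and $r\otimes x=rx$ for $r\in\cO$. By independence,
\begin{equation}\label{eqn: tensor}
\norm{a\otimes x}_\omega\leq\min\big\{\norm a_\Omega\norm x_\omega,\ \norm a_\omega\norm x_\Omega\big\}.
\end{equation}

\paragraph{A linear system.}
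Fix a power of two $k$ larger than $\omega(0)$, $\omega(1)$, $\Omega(0)$ and $\Omega(1)$. Our unknowns take values in $\cA$ and are of three \emph{types}, called $y$, $e$ and $z$. A value $x$ is \emph{allowed} for an unknown if, respectively,
\[
\norm x_\omega\leq1,\qquad\norm x_\omega\leq\frac1{4k},\qquad\norm x_\Omega\leq\frac1{4k}.
\]
The letter naming an unknown indicates its type. The system has three blocks with disjoint sets of unknowns. The first is the single equation
\begin{equation}\label{eqn: split}
y_*=e_1+\dots+e_{4k}.
\end{equation}
The other two blocks have a distinguished unknown $\xi$ and a weight $w$, with $(\xi,w)=(e,\Omega)$ and $(\xi,w)=(z,\omega)$ respectively. They are defined as follows.

Let $X_w$ be the flag complex with vertex set $\cA\times\Z$, in which two distinct vertices $(a,i)$ and $(a',i')$ are adjacent if $\norm{a-a'}_w<k$ and $\abs{i-i'}\leq1$. We call $i$ the \emph{height}, and identify $r\in\cO$ with the vertex $(r,0)$. Orient the edges by a computable rule, upwards whenever the heights differ. Take an unknown $y_\epsilon$ for each edge $\epsilon$, and an unknown $y_r$ for each $r\in\cO$. For adjacent vertices $u,u'$, the symbol $y_{uu'}$ stands for $\pm y_\epsilon$ according to the orientation. The equations are
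\begin{align}
y_{uu'}+y_{u'u''}+y_{u''u}&=0&&\text{for each triangle }uu'u'',\label{eqn: triangle}\\
y_r+y_{rr'}-y_{r'}&=(r'-r)\,\xi&&\text{for }r,r'\in\cO\text{ with }r'-r\in\{1,t\}.\label{eqn: square}
\end{align}

The complex $X_w$ is simply connected. Indeed, given finitely many edges, multiply the $\cA$-coordinates of their vertices by $\mathbf 1_J$, where the clopen set $J$ decreases from $\{0,1\}^\N$ to $\emptyset$ in steps of small measure. The inequality defining adjacency is strict. So if the steps are small enough, two successive positions of each edge span a simplex. This deforms any vertex or edge loop into the line $\{0\}\times\Z$.

The system is recursively enumerable. Order the unknowns of each equation by a computable rule, and call the list of their types and coefficients the \emph{shape} of the equation. There are finitely many shapes. A \emph{line} is an edge path $(a_i,i)_{i\in\Z}$ in one of the two complexes, with $a_i$ eventually constant in both directions. A \emph{solution} of the system always means a solution with allowed values.

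\begin{lemm}\label{res: extension}
Each of the following extends to a solution of the system:
\begin{enumerate}
\item an allowed value for a single unknown;
\item allowed values for the unknowns of one equation, satisfying that equation;
\item allowed values for the edges of one line.
\end{enumerate}
\end{lemm}

\begin{proof}
Blocks which are not involved receive the value $0$. In the first block only (1) needs a proof. A value for $e_i$ extends by $y_*=e_i$, the other unknowns being zero. A value for $y_*$ extends by $e_i=\mathbf 1_{J_i}\otimes y_*$, where the $J_i$ are $4k$ disjoint cylinders of measure $1/(4k)$.

In the other blocks, any value $x$ for $\xi$ and any map $P$ from the vertices to $\cA$ satisfy the equations, through
\[
y_{uu'}=P(u')-P(u),\qquad y_r=P(r)-rx.
\]
So we only need to choose $x$ and $P$ giving allowed values. For a single unknown of type $y$, take $x=0$ and $P$ supported on one vertex. For equation \eqref{eqn: triangle}, take $x=0$ and $P$ supported on two vertices of the triangle. For a line, take $x=0$ and let $P$ be a function of the height which vanishes at height $0$. In these cases every unknown receives $0$ or, up to sign, one of the prescribed values.

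If $x$ is allowed for $\xi$, then \eqref{eqn: tensor} shows that $P_x(a,i)=a\otimes x$ changes by at most $1/4$ along each edge, for the norm $\norm\cdot_\omega$. Taking $P=P_x$ settles the case of the single unknown $\xi$.

Finally, suppose that allowed values $\xi=x$, $y_r=b$, $y_{r'}=b'$ and $y_{rr'}$ satisfy \eqref{eqn: square}. Then $\norm{b-b'}_\omega\leq5/4$. Pick a coordinate on which neither $b$ nor $b'$ depends. Let $\bar b$ equal $b$ where this coordinate is $0$, and $b'$ where it is $1$. Then
\[
\norm{\bar b}_\omega\leq1\qquad\text{and}\qquad\norm{\bar b-b}_\omega=\norm{\bar b-b'}_\omega\leq5/8.
\]
Put $P(r)=rx+b$, $P(r')=r'x+b'$, and $P=P_x+\bar b$ at all other vertices. Every edge other than $rr'$ receives a value of norm at most $1/4+5/8<1$. The remaining unknowns indexed by $\cO$ receive $\bar b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{res: seed}]
\emph{An infinitely presented group.} For each unknown $\zeta$, take a copy $\{\zeta^v:v\in\cO\}$ of the additive group $\cO$. For each equation $\sum_ir_i\zeta_i=0$, impose that the copies of its unknowns commute, and that $\prod_i\zeta_i^{r_iv}=1$ for all $v\in\cO$. Call the resulting group $G_0$. (The triangle relations are modelled on the Dicks--Leary presentation of Bestvina--Brady groups \cite{DL}.) The formula $\alpha(\zeta^v)=\zeta^{tv}$ defines an automorphism of $G_0$.

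A solution $\mathbf s$ defines a homomorphism $\mathbf s\colon G_0\to\cA$, by $\zeta^v\mapsto v\,\mathbf s(\zeta)$. Put
\[
\ell(g)=\sup_{\mathbf s}\norm{\mathbf s(g)}_\omega.
\]
This is finite by \eqref{eqn: tensor}. It is a \emph{pseudo-length}: it is non-negative, symmetric, subadditive and zero at the identity. Let $h=z^1$. If $J$ is a small enough cylinder, then $\mathbf 1_J$ is an allowed value for $z$. Lemmas~\ref{res: ring} and~\ref{res: extension} give
\begin{equation}\label{eqn: lower}
\ell(\alpha^n(h))\geq\norm{t^n\mathbf 1_J}_\omega=\operatorname{measure}(J)\,\omega(n).
\end{equation}

Consider the subgroups of $G_0$ attached to one unknown, to one equation, or to one line. The first is a copy of $\cO$, as the value $\mathbf 1_J$ shows. The second is the direct sum of the copies of its unknowns modulo the linear relation, and no more. To see this, eliminate one unknown of type $y$, give the value $\mathbf 1_J$ to one of the others and $0$ to the rest, and apply Lemma~\ref{res: extension}. The third is the free product of the copies of its edges. Indeed, there is a homomorphism from $G_0$ to a free product of copies of $\cO$ indexed by $\Z$, which sends every edge from height $i$ to $i+1$ identically to the $i$-th factor and kills all other unknowns.

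Thus we have natural isomorphisms between the subgroups of two unknowns of the same type, of two equations of the same shape, or of two lines. The subgroup of a line also has a shift automorphism. All these maps send generators $\zeta^v$ to generators $\zeta'^v$ of the same type, and commute with $\alpha$. By Lemma~\ref{res: extension}, they preserve $\ell$.

\emph{A finite presentation.} Choose a model unknown of each type, a model equation of each shape and a model line. Let $V_1,V_2,V_3$ be the subgroups of the model unknowns. Form the multiple HNN extension $G_1$ of $G_0$ with
\begin{itemize}
\item a stable letter $\tau_Y$ for each unknown, equation or line $Y$ which is not a model, conjugating the subgroup of the model to that of $Y$;
\item a stable letter $\sigma$ shifting the model line up by one.
\end{itemize}
Let $\Delta$ be the free group on the stable letters.

The letters $\tau_\zeta$ allow us to eliminate all unknowns but the three models. The relations attached to an equation follow by conjugation from those of its model. Each remaining HNN relation says that some element of $\Delta$ centralizes one of the $V_i$. Hence $G_1$ is the quotient of $\Delta*V_1*V_2*V_3$ by finitely many relations, coming from the model equations, and by relations $[\Delta_i,V_i]=1$. Here each $\Delta_i<\Delta$ is generated by a recursively enumerable set.

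Embed $\Delta$ computably in a free group of rank two, and then in the group $\Lambda$ of Lemma~\ref{res: cheap}. Thus $\abs{\tau_Y}_\Lambda\prec\K(Y)$. Let $\Lambda_1,\Lambda_2,\Lambda_3$ be three more copies of $\Lambda$. Amalgamate $G_1$ with $\Lambda$ along $\Delta$, and then with $\Lambda_i\times V_i$ along $\Delta_i\times V_i$ for $i=1,2,3$. Call the result $G_2$.

Killing $G_0$ retracts $G_2$ onto the subgroup $\Theta$ generated by $\Lambda,\Lambda_1,\Lambda_2,\Lambda_3$. This subgroup is their amalgam along the $\Delta_i$, so it is finitely generated and recursively presented. The relations $[\Delta_i,V_i]=1$ follow from the finitely many relations expressing $[\Lambda_i,V_i]=1$. So $G_2$ is the quotient of $\Theta*V_1*V_2*V_3$ by finitely many relations. By Higman's theorem \cite{Hig}, $\Theta$ embeds in a finitely presented group $\Theta'$. The group
\[
H=G_2*_\Theta\Theta'
\]
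is finitely presented, and $\alpha$ extends to it by the identity on $\Theta'$.

\emph{The lower bound.} Two pseudo-lengths which agree on a common subgroup extend to the amalgam: take the infimum of the total length over all factorizations. Indeed, by the normal form theorem, any factorization of an element of a vertex group reduces to a single factor without increasing its total length. Likewise, by Britton's lemma, a pseudo-length extends to an HNN extension along length-preserving isomorphisms, with stable letters of length zero.

We apply this at each step above. We use the zero pseudo-length on $\Lambda$ and $\Theta'$, and $(a,v)\mapsto\ell(v)$ on $\Lambda_i\times V_i$. Thus $\ell$ extends to a pseudo-length on $H$. It is bounded by a multiple of the word length, so \eqref{eqn: lower} gives $\omega(n)\prec\abs{\alpha^n(h)}$.

\emph{The upper bounds.} Consider one of the blocks $(\xi,w)$, and fix $v\in\{1,t\}$. To an edge path of $X_w$, associate the ordered product of the elements $y_{uu'}^v$ over its edges $uu'$. By \eqref{eqn: triangle} and simple connectivity, this product depends only on the endpoints of the path. We write $[u,u']$ for its value on paths from $u$ to $u'$. Since $1$ and $t$ generate $\cO$ additively, \eqref{eqn: square} gives
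\begin{equation}\label{eqn: holonomy}
\xi^{rv}=y_0^v\,[0,r]\,(y_r^v)^{-1}\qquad(r\in\cO).
\end{equation}

Take $r=t^n$, so that the left-hand side is $\alpha^n(\xi^v)$. The element $y_r^v$ is conjugated to a fixed element by a stable letter of length $\prec\K(n)$. It remains to estimate $[0,t^n]$.

Choose $d$ with $w(n)\leq m=2^d<2w(n)$. For $0\leq i\leq m$, let $J_i$ be the union of the first $i$ cylinders of length $d$. We go up from $(0,0)$ to $(t^n,m)$ through the vertices $(t^n\mathbf 1_{J_i},i)$, and then straight down to $(t^n,0)$. This is an edge path, because $L_w(t^n)/m\leq1<k$. Each of its halves is the part between heights $0$ and $m$ of a line $Y$, which is computable from $n$ and $d$. Let $y$ be the edge of the model line from height $0$ to height $1$. The product along such a half, read upwards, is
\[
\tau_Y\,(y^v\sigma)^m\sigma^{-m}\,\tau_Y^{-1},
\]
with $\tau_Y=1$ if $Y$ is the model. Its length is $\prec m+d+\K(n)$. By \eqref{eqn: holonomy},
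\[
\abs{\alpha^n(\xi^v)}\prec w(n)+\K(n).
\]

For $\xi=z$ this is the upper bound on $\abs{\alpha^n(h)}$; note also that $\omega(n)\leq\Omega(n)\omega(0)$. Unknowns of the same type are conjugate by elements which $\alpha$ fixes. So the bound $\Omega(n)+\K(n)$ holds for each unknown of type $e$, and then, by \eqref{eqn: split}, for each unknown of type $y$. As $H$ is generated by $V_1,V_2,V_3$ and the fixed subgroup $\Theta'$, we get $\gamma_\alpha(n)\prec\Omega(n)+\K(n)$.
\end{proof}

\paragraph{Closed manifolds.}
All the ingredients for the main results are now in place.

\begin{proof}[Proof of Theorem~\ref{res: universal}]
Let $W$, $f$ and $p$ be given by Proposition~\ref{res: chamber}, and $M$ by Theorem~\ref{res: davis}. Since $f$ is the identity near $\partial W$, applying it in every copy of $W$ defines a diffeomorphism of $M$ which commutes with the retraction $M\to W$. Composing $p$ with this retraction gives an equivariant epimorphism $\pi_1M\to H$. Homomorphisms are Lipschitz for $\abs\cdot$ and $\norm\cdot$, so all the lower bounds in the theorem hold.

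We next remove the term $\K(n)$. Suppose we are given shortest words for the images under $\alpha^n$ of the generators of $H$. An algorithm can search for an integer $m$, together with proofs that these words represent the images under $\alpha^m$. As $\alpha$ has infinite order, it finds $m=n$. Hence $\K(n)\prec\gamma_\alpha(n)$. In the same way $\K(n)\prec\abs{\alpha^n(h)}$ if $h$ is not periodic. Conjugacy in $H$ is recursively enumerable, so also $\K(n)\prec\norm{\alpha^n(h)}$ if the class of $h$ is not periodic. Assertion (2) now follows from Proposition~\ref{res: chamber}\,(3).

To prove (1), fix a loop of $M$ based at $o$. Up to homotopy it is a finite concatenation of paths, each lying in one copy of $W$ and having its endpoints in $\{o\}\cup\partial W$. Write such a path as $\eta^{-1}g\eta'$, where $g\in\pi_1W$ and each of $\eta,\eta'$ is constant or as in Proposition~\ref{res: chamber}\,(2). Its image under $f^n$ is homotopic to $\eta^{-1}g_n\eta'$, where
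\[
g_n=\big(f^n(\eta)\eta^{-1}\big)^{-1}\,\phi^n(g)\,\big(f^n(\eta')\eta'^{-1}\big).
\]
By Proposition~\ref{res: chamber}, the length of $g_n$ in $\pi_1W$ is $\prec\gamma_\alpha(n)+\K(n)\prec\gamma_\alpha(n)$. The image of our loop is a product of boundedly many fixed elements and of images of such $g_n$ under fixed homomorphisms $\pi_1W\to\pi_1M$. So its length is $\prec\gamma_\alpha(n)$. Applying this to a finite generating set gives $\gamma_\phi\prec\gamma_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res: classification}]
The conditions are necessary in any finitely presented group. Equality of words is recursively enumerable, so $\norm{\Phi^n(c)}$ and $\gamma_\phi(n)$ are upper semicomputable. Their successive ratios are bounded because $\phi^{\pm1}$ are Lipschitz, and $\gamma_\phi$ is submultiplicative. The classes $\Phi^n(c)$ are pairwise distinct if $c$ is not periodic, and so are the tuples $(\phi^n(s))_{s\in\mathcal S}$ if $\phi$ has infinite order. Counting words gives the third condition of admissibility.

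For the converse it suffices to treat $d=4$, since a product with the identity of a torus preserves growth. Let $\omega$ be admissible. An integer $n$ can be computed from $r=\omega(n)$ and from its rank in an enumeration of $\{m:\omega(m)\leq r\}$. This rank is at most $\lambda^r$, so $\K(n)\prec\omega(n)$.

If $\omega$ is submultiplicative, let $\Omega=\omega$. Otherwise let $\Omega(n)=C^{\abs n}$, where the integer $C$ bounds the ratios $\omega(n\pm1)/\omega(n)$. Proposition~\ref{res: seed} provides $H$, $\alpha$ and $h$ with $\abs{\alpha^n(h)}\asymp\omega(n)$ and $\gamma_\alpha\prec\Omega$. Extend $\alpha$ to the free product $H*\langle s\rangle$ by fixing the generator $s$ of $\Z$. This does not change its growth type, and
\[
\norm{\alpha^n(hs)}=\abs{\alpha^n(h)}+1\asymp\omega(n).
\]
As $\omega$ is unbounded, the class of $hs$ is not periodic and $\alpha$ has infinite order. Theorem~\ref{res: universal} now gives a diffeomorphism and a class $c$ with
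\[
\omega(n)\asymp\norm{\Phi^n(c)}\prec\gamma_\phi(n)\prec\Omega(n).
\]
This proves all the assertions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{res: examples}]
The maps $\lfloor\exp(\abs n^\beta)\rfloor+1$ and $\lfloor\lambda^{\abs n}\rfloor+1$ are admissible and submultiplicative, for rational $\beta\in(0,1)$ and upper semicomputable $\lambda>1$. This gives (1) and the existence part of (2); the identity realizes $\lambda=1$. Conversely, by submultiplicativity, $\lim\gamma_\phi(n)^{1/n}=\inf_{n\geq1}\gamma_\phi(n)^{1/n}$, which is upper semicomputable.

For (3), take $\omega(n)=2^{a(\abs n)}$, where $a\colon\N\to\N$ is computable, has increments $0$ or $1$, and satisfies $\liminf a(n)/n=1/3$ and $\limsup a(n)/n=2/3$.
\end{proof}

\end{document}
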